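\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\DD}{{\mathbb{D}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\TT}{{\partial \DD}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\oo}{\omega}
\newcommand{\be}{\beta}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Left inverses and the Schwarz lemma]{Schwarz lemma and uniqueness of left inverses in the tetrablock and related domains}
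\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kosi\'nski and Zwonek which determines the complex geodesics of the tetrablock having only one left inverse. It rests on the Schwarz lemma and the identity principle. The same argument settles the symmetrized bidisc, and the Rouch\'e theorem gives a short proof for strongly linearly convex domains.
\end{abstract}

\maketitle

\section{Motivation: left inverses vs. their differentials}\label{section:motivation}

Let $D\subset\CC^n$ be a domain. If holomorphic mappings $f:\DD\to D$ and $F:D\to\DD$ satisfy $F\circ f=\id_\DD$, then $f$ is {\it a complex geodesic} and $F$ is {\it a left inverse of $f$}. Kosi\'nski and Zwonek \cite{Kos-Zwo2016} asked when $f$ determines $F$. Their main and most difficult result is the complete answer for the tetrablock $\EE$ (Theorem~\ref{theorem:tetrablock} below). Our aim is to prove it by elementary means.

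The method can be seen in the bidisc. Let $F$ be a left inverse of $\la\mapsto(\la,\nu\la)$, where $|\nu|<1$, and let $F'(0)=(\alpha_1,\alpha_2)$. The Schwarz lemma and the chain rule give
\begin{equation}\label{eq:bidisc}
|\alpha_1|+|\alpha_2|\leq1,\qquad \alpha_1+\nu\alpha_2=1,
\end{equation}
which forces $(\alpha_1,\alpha_2)=(1,0)$. A second use of the Schwarz lemma shows that $F(\la,\gamma\la)=\la$ for {\it every} $\gamma\in\DD$, so $F$ is the first coordinate. Thus the geodesic determines the differential of $F$ at one point, and this differential determines $F$. These two steps turn out to account for all cases of uniqueness in the tetrablock and in the symmetrized bidisc $\GG_2$. In all other cases we write down two left inverses.

The earlier proofs go through operator theory. In \cite{Kos-Zwo2016} the symmetrized bidisc is handled with two results of Agler and McCarthy \cite{Agl-McC2002}: the uniqueness theorem for three point interpolation in $\DD^2$ and the formula for all left inverses of the diagonal of $\DD^2$. The tetrablock is then cut into a one parameter family of symmetrized bidiscs, and a long analysis of the dependence on the parameter follows. Agler, Lykova and Young \cite{Agl-Lyk-You2018} found another proof for $\GG_2$, based on a Hilbert space model and spectral measures. The recent papers \cite{Zwo2025} and \cite{Gup2026} study left inverses with affine fibers. For the tetrablock we know of no proof other than the original one. None of these results is used below, and our proof for $\EE$ does not depend on the theorem for $\GG_2$.

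We do borrow some ideas. Determining a left inverse on a real family of geodesics is the way convex domains are treated in \cite{Kos-Zwo2016} (see also \cite{Kos-Tho-Zwo2017}). The matrix form of the geodesics of $\EE$ comes from \cite{Edi-Kos-Zwo2013}, and the function $F_2$ of Section~\ref{section:tetrablock} is a half-plane version of the function $\tilde\Phi_\oo$ of \cite{Kos-Zwo2016}, which also originates in \cite{Edi-Kos-Zwo2013}. Our estimates at the origin of $\EE$ are dual to the infinitesimal Schwarz lemma of \cite{You2008}.

\section{Notation, known results and half-plane models}

Let $\HH:=\{\zeta\in\CC:\re\zeta>0\}$. Among complex symmetric $2\times2$ matrices, let $\cR$ consist of those of operator norm less than one and let $\cS$ consist of those with positive definite real part. The Cayley transform
$$K(V):=(1+V)(1-V)^{-1}$$
maps $\DD$ onto $\HH$ and $\cR$ onto $\cS$ biholomorphically. Since $K(-V)=K(V)^{-1}$, each matrix in $\cS$ has an inverse in $\cS$. We put $J:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

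The number of left inverses is not affected by biholomorphisms of the domain or by conformal changes of the parameter. In particular, geodesics may be defined on $\HH$, and then left inverses take values in $\HH$.

We use the Schwarz lemma in two forms.
\begin{itemize}
\item[(S1)] If $g:\HH\to\HH$ is holomorphic and $g(1)=1$, then $|g'(1)|\leq1$, with equality only for automorphisms. If $g'(1)=1$, then $g=\id_\HH$.
\item[(S2)] If $G$ maps the unit ball of a norm holomorphically to $\DD$ and $G(0)=0$, then $|G'(0)X|\leq\|X\|$. Composing with $K$, we get $|G'(I)X|\leq\|X\|$ for holomorphic $G:\cS\to\HH$ with $G(I)=1$, and $|\partial_1G(1,1)|+|\partial_2G(1,1)|\leq1$ for holomorphic $G:\HH^2\to\HH$ with $G(1,1)=1$.
\end{itemize}
The identity principle will be applied to open subsets of $\RR^n$: a holomorphic function on a domain in $\CC^n$ which vanishes on such a non-empty set vanishes identically.

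{\it The symmetrized bidisc} and {\it the tetrablock} are
\begin{align*}
\GG_2&=\pi(\DD^2),& \pi(\la_1,\la_2)&:=(\la_1+\la_2,\la_1\la_2),\\
\EE&=\Pi(\cR),& \Pi(V)&:=(V_{11},V_{22},\det V)
\end{align*}
(see \cite{Abo-Whi-You2007} for equivalent definitions of $\EE$). The {\it rotations} $(s,p)\mapsto(\oo s,\oo^2p)$ and $x\mapsto(\oo_1x_1,\oo_2x_2,\oo_1\oo_2x_3)$, where $\oo,\oo_1,\oo_2\in\TT$, are automorphisms of these domains. So are the {\it flip} $x\mapsto(x_2,x_1,x_3)$ and the mappings $\pi(\la_1,\la_2)\mapsto\pi(b(\la_1),b(\la_2))$, $b\in\Aut(\DD)$.

We transport both domains by $K$ (another unbounded model of $\GG_2$ appears in \cite{Bha-Bis-Mai2020}). Put
\begin{align*}
\Omega_2&:=\{(z,q):\re z>0,\ |q|+\re q<2(\re z)^2\},\\
\Omega_3&:=\{(z,w,q):\re z>0,\ |q|+\re q<2\re z\re w\},
\end{align*}
and note that $|q|+\re q=2(\re\sqrt q)^2$. The formula
$$\pi(\la_1,\la_2)\mapsto\Big(\frac{\zeta_1+\zeta_2}2,\frac{(\zeta_1-\zeta_2)^2}4\Big),\qquad \zeta_j=K(\la_j),$$
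defines a biholomorphism of $\GG_2$ onto $\Omega_2$. Next, $\Omega_3=P(\cS)$, where $P(W):=(W_{11},W_{22},W_{12}^2)$. Both $\Pi$ and $P$ forget exactly the sign of the off-diagonal entry, and $K$ commutes with the change of this sign. Hence $\Theta\circ\Pi=P\circ K$ defines a biholomorphism $\Theta:\EE\to\Omega_3$. Explicitly, with $N:=1-x_1-x_2+x_3$,
\begin{equation}\label{eq:theta}
\Theta(x)=\Big(\frac{1+x_1-x_2-x_3}N,\frac{1-x_1+x_2-x_3}N,\frac{4(x_1x_2-x_3)}{N^2}\Big).
\end{equation}
The origins of $\GG_2$ and $\EE$ go to $(1,0)$ and $(1,1,0)$. The coordinate $z$ equals $K\circ\Psi$ on $\GG_2$ and $K\circ\Phi$ on $\EE$, where
$$\Psi(s,p):=\frac{s-2p}{2-s},\qquad \Phi(x):=\frac{x_1-x_3}{1-x_2}.$$
In particular, $\Psi$ and $\Phi$ take values in $\DD$.

The paper is arranged as follows. Section~\ref{section:strongly} deals with strongly linearly convex domains. In Section~\ref{section:uniqueness} we recall the convex case and prove the rigidity of the coordinate $z$ (Lemma~\ref{lemma:rigidity}). Sections~\ref{section:bidisc} and~\ref{section:tetrablock} are devoted to $\GG_2$ and $\EE$. The statements of all four theorems are due to Kosi\'nski and Zwonek. The proof of the main one consists of Lemma~\ref{lemma:rigidity} and Section~\ref{section:tetrablock}.

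\section{Non-uniqueness in strongly linearly convex domains}\label{section:strongly}

Let $D=\{r<0\}\subset\CC^n$, $n>1$, be a smoothly bounded {\it strongly linearly convex} domain, i.e. the real Hessian of the defining function $r$ is positive definite on the complex tangent spaces of $\partial D$. Write $X\bullet Y:=\sum X_jY_j$ and $\partial r:=(\partial r/\partial z_j)_j$. We need the standard estimate
\begin{equation}\label{eq:slc}
|(z-y)\bullet\partial r(y)|\geq\delta\|z-y\|^2,\qquad y\in\partial D,\ z\in\overline D,
\end{equation}
with some $\delta>0$. For $z$ near $y$ it follows from the Taylor formula, which gives $r(z)\geq c_1\|z-y\|^2-c_2|(z-y)\bullet\partial r(y)|$ with uniform $c_1,c_2>0$. By compactness it remains to see that a complex tangent line at $y$ meets $\overline D$ only at $y$. The point $y$ is isolated in this intersection. The intersection is connected, because the domains $\{r<\eps\}$, for small $\eps>0$, are strongly linearly convex and so meet complex lines in connected sets (\cite[Section 2.5]{And-Pas-Sig2004}).

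We also use Lempert's dual mapping (\cite{Lem1984}, see also \cite{Kos-War2012}). Each complex geodesic $f$ of $D$ extends continuously to $\overline\DD$ with $f(\TT)\subset\partial D$, and there is a continuous $\tilde f:\overline\DD\to\CC^n$, holomorphic in $\DD$, such that
\begin{itemize}
\item $\tilde f(\la)$ is a non-zero multiple of $\partial r(f(\la))$ for $\la\in\TT$;
\item for each $z\in D$ the function $(z-f(\la))\bullet\tilde f(\la)$ has exactly one zero $\la=F_0(z)$ in $\DD$, counted with multiplicity.
\end{itemize}

\begin{theorem}\label{theorem:strongly}
Every complex geodesic $f$ of $D$ has more than one left inverse.
\end{theorem}

\begin{proof}
By \eqref{eq:slc} and the Rouch\'e theorem there is an $\eps>0$ such that for all $z\in D$ and $j=1,\ldots,n$ the function
$$\la\mapsto(z-f(\la))\bullet\tilde f(\la)+\eps(z_j-f_j(\la))^2$$
has exactly one zero $F_j(z)$ in $\DD$, and this zero is simple. The functions $F_0,\ldots,F_n$ are holomorphic and $F_j(f(\la))=\la$. If all of them were equal, we would have $z=f(F_0(z))$ on $D$, which is impossible for $n>1$.
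\end{proof}

\section{Uniqueness in convex domains and in the half-plane models}\label{section:uniqueness}

The proof of the next theorem is essentially that of \cite{Kos-Zwo2016}. We include it as the pattern for the lemma which follows.

\begin{theorem}\label{theorem:convex}
Let $f^1,\ldots,f^n$ be complex geodesics of a convex domain $D\subset\CC^n$, $n\geq2$, which agree at $0$ and at some $\sigma\in\DD\setminus\{0\}$. If the vectors $f^j(\la_0)-f^n(\la_0)$, $j<n$, are linearly independent for some $\la_0\in\DD$, then these geodesics have one common left inverse and no other.
\end{theorem}

\begin{proof}
Let $F$ be a left inverse of one of them and let $g(\la,t):=f^n(\la)+\sum_{j<n}t_j(f^j(\la)-f^n(\la))$. For $t$ in the simplex $\{t_j\geq0,\ \sum t_j\leq1\}$ the function $F\circ g(\cdot,t)$ fixes $0$ and $\sigma$, so it is the identity. Hence $F(g(\la,t))=\la$ for complex $(\la,t)$ near $(\la_0,t^0)$, where $t^0$ is an interior point of the simplex. At this point $F'$ annihilates the independent vectors $\partial g/\partial t_j$ but not $\partial g/\partial\la$. So $g$ is locally biholomorphic there, and $F$ is prescribed on an open set.
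\end{proof}

The domains $\Omega_2$ and $\Omega_3$ are not convex, but they contain convex families of geodesics which are large enough.

\begin{lemma}\label{lemma:rigidity}
Let $\Omega$ be $\Omega_2$ or $\Omega_3$, and let $y$ be a point of $\Omega$ with real coordinates, the first of which is $1$. If a holomorphic function $F:\Omega\to\HH$ has the same value and differential at $y$ as the coordinate $z$, then $F\equiv z$.

In particular, among holomorphic functions with values in $\DD$, both $\Psi$ and $\Phi$ are determined by their value and differential at the origin.
\end{lemma}

\begin{proof}
Write $y=(1,q_0)$ or $y=(1,w_0,q_0)$. Then $q_0^+:=\max\{q_0,0\}$ is less than $1$, respectively $w_0$. For $\rho>q_0^+$ put $Q_\rho(\zeta):=\rho\zeta^2-(\rho-q_0)$. By the triangle inequality
$$|Q_\rho(\zeta)|+\re Q_\rho(\zeta)\leq\rho\big(|\zeta|^2+\re(\zeta^2)\big)=2\rho(\re\zeta)^2.$$
Therefore the mappings
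\begin{align}
\zeta&\mapsto(\zeta,Q_\rho(\zeta)),&& q_0^+<\rho<1,\label{eq:discs}\\
\zeta&\mapsto(\zeta,w_0+\tau(\zeta-1),Q_\rho(\zeta)),&& q_0^+<\rho<\tau<w_0,\nonumber
\end{align}
send $\HH$ into $\Omega_2$, respectively $\Omega_3$, and $1$ to $y$. The composition of $F$ with any of them has value $1$ and derivative $1$ at $\zeta=1$, so it is the identity by (S1). Thus $F=z$ on all these discs. When $\zeta>1$ and the parameters vary, we obtain a non-empty open subset of $\RR^2$, respectively $\RR^3$. Hence $F\equiv z$.
\end{proof}

\section{The case of the symmetrized bidisc}\label{section:bidisc}

By \cite{Pfl-Zwo2005}, the complex geodesics of $\GG_2$ are, modulo automorphisms of $\DD$ and $\GG_2$, the mappings
\begin{equation}\label{eq:blaschke}
f(\la)=\pi(B(\sqrt\la),B(-\sqrt\la)),\qquad B(\la)=\la\frac{\la-\alpha}{1-\bar\alpha\la},\quad\alpha\in\DD\cup\{1\},
\end{equation}
and
\begin{equation}\label{eq:automorphism}
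f(\la)=\pi(\la,a(\la)),\qquad a\in\Aut(\DD)\text{ without fixed points in }\DD.
\end{equation}

\begin{theorem}\label{theorem:bidisc}
The left inverse of \eqref{eq:blaschke} is unique exactly when $0<|\alpha|<1$. The left inverse of \eqref{eq:automorphism} is unique exactly when $a$ is parabolic, i.e. when $a(\la)-\la$ has a double zero on $\TT$.
\end{theorem}

\begin{proof}
In the case \eqref{eq:blaschke} rotations allow us to take $\alpha\geq0$. With $C:=\alpha^2$ we have
$$f(\la)=\Big(\frac{2(1-C)\la}{1-C\la},\ \la\frac{\la-C}{1-C\la}\Big),\qquad \Psi\circ f=\id_\DD.$$
For $C=0$ this is $(2\la,\la^2)$ and $s/2$ is a second left inverse. For $C=1$ it is $(0,-\la)$ and $-p$ is a second left inverse. Let $0<C<1$ and let $F$ be a left inverse, $F'(0)=(\alpha_1,\alpha_2)$. The Schwarz lemma on the two discs just named gives $|2\alpha_1|\leq1$ and $|\alpha_2|\leq1$. Since $1=(F\circ f)'(0)=(1-C)2\alpha_1-C\alpha_2$, we get $F'(0)=(1/2,-1)=\Psi'(0)$. So $F=\Psi$ by Lemma~\ref{lemma:rigidity}.

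In the case \eqref{eq:automorphism} we may replace $a$ with any conjugate automorphism. If $a$ is not parabolic, we may thus assume that it acts on $\HH$ by $\zeta\mapsto\rho\zeta$, $\rho>0$. The symmetric functions
$$\frac{\zeta_1+\zeta_2}{1+\rho}\qquad\text{and}\qquad\frac{1+\rho^{-1}}{\zeta_1^{-1}+\zeta_2^{-1}}$$
map $\HH^2$ to $\HH$ and give two left inverses.

If $a$ is parabolic, we may assume that it acts by $\zeta\mapsto\zeta\pm2i$. After a shift of the parameter the geodesic becomes $\zeta\mapsto(\zeta,-1)\in\Omega_2$. Let $F$ be its left inverse and $\gamma:=\frac{\partial F}{\partial q}(1,-1)$. The function
$$\HH^2\owns(\zeta_1,\zeta_2)\mapsto F\Big(\frac{\zeta_1+\zeta_2}2,\frac{(\zeta_1-\zeta_2+2i)^2}4\Big)\in\HH$$
has value $1$ and partial derivatives $\frac12\pm i\gamma$ at $(1,1)$, so $i\gamma$ is real by (S2). On the other hand, (S1) on the disc \eqref{eq:discs} with $q_0=-1$, $\rho=1/2$ gives $|1+\gamma|\leq1$. Hence $\gamma=0$, and $F\equiv z$ by Lemma~\ref{lemma:rigidity}.
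\end{proof}

\section{The case of the tetrablock}\label{section:tetrablock}

Two families of discs are considered. The first one is
\begin{equation}\label{eq:form0}
\va(\la)=\Big(\oo_1\frac{\psi(\la)+C}{1+C},\ \oo_2\la\frac{1+C\psi(\la)}{1+C},\ \oo_1\oo_2\la\psi(\la)\Big),
\end{equation}
where $\oo_1,\oo_2\in\TT$, $C\in[0,1]$, and $\psi:\DD\to\overline\DD$ is holomorphic with $\psi(0)=-C$. For the second one take $\be\in(0,1)$, a unitary matrix $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and a holomorphic $Z:\DD\to\DD$ such that either $Z=\id_\DD$ or $|Z(\la)|<|\la|$ for $\la\neq0$. Define functions $A$, $B$, $C$, $\Delta$ of $\la$ by
$$V=\begin{pmatrix}A&B\\B&C\end{pmatrix}:=U\begin{pmatrix}\la&0\\0&Z(\la)\end{pmatrix}U^T,\qquad\Delta:=(1+\be B)^2-\be^2AC,$$
and put
\begin{equation}\label{eq:form1}
\va=\Big(\frac{(1-\be^2)A}\Delta,\ \frac{(1-\be^2)C}\Delta,\ \frac{AC-(B+\be)^2}\Delta\Big).
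\end{equation}
Modulo automorphisms every complex geodesic of $\EE$ belongs to one of these families (\cite{Abo-Whi-You2007}, \cite{Edi-Zwo2009}, \cite{Edi-Kos-Zwo2013}). This fact explains the statement below, but plays no role in its proof.

\begin{theorem}\label{theorem:tetrablock}
A complex geodesic \eqref{eq:form0} has exactly one left inverse if and only if $0<C<1$ and $\psi\notin\Aut(\DD)$.

A complex geodesic \eqref{eq:form1} has exactly one left inverse if and only if $|Z(\la)|<|\la|$ for $\la\neq0$ and $(1+\be^2)|c||d|=\be$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Geodesics through the origin}
A rotation and the flip bring \eqref{eq:form0} to
$$\va=\Big(\la\frac{1+C\psi}{1+C},\ \frac{\psi+C}{1+C},\ \la\psi\Big),$$
and then $\Phi\circ\va=\id_\DD$. If $C=0$, then $x_1$ is a second left inverse. If $C=1$, then $\psi\equiv-1$ and $-x_3$ is a second left inverse. If $\psi\in\Aut(\DD)$, then $(\psi+C)/(1+C\psi)=\eta\la$ for some $\eta\in\TT$. Thus $\va_2=\eta\va_1$, and $\Phi(\bar\eta x_2,\eta x_1,x_3)$ is a second left inverse.

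Now let $0<C<1$ and $\psi\notin\Aut(\DD)$, so that $\nu:=\psi'(0)/(1-C^2)\in\DD$. Let $F$ be a left inverse, $F'(0)=(\alpha_1,\alpha_2,\alpha_3)$. Applying (S2) to $F(\la_1,\la_2,\la_1\la_2)$ and to $F(0,0,\la)$ we get $|\alpha_1|+|\alpha_2|\leq1$ and $|\alpha_3|\leq1$. Moreover,
$$1=(F\circ\va)'(0)=(1-C)(\alpha_1+\nu\alpha_2)+C(-\alpha_3).$$
Both $\alpha_1+\nu\alpha_2$ and $-\alpha_3$ lie in $\overline\DD$, so both equal $1$. As in \eqref{eq:bidisc}, $F'(0)=(1,0,-1)=\Phi'(0)$. Lemma~\ref{lemma:rigidity} gives $F=\Phi$, which proves the first part of the theorem.

\subsection{Geodesics of the second family with $Z=\id_\DD$}
We begin with two facts valid for every $Z$. Since $\Delta=\det(I+\be JV)$, multiplication of matrices shows that \eqref{eq:form1} means
\begin{equation}\label{eq:M}
\va=\Pi(M),\qquad M:=(V+\be J)(I+\be JV)^{-1}.
\end{equation}
Next, multiplying the rows of $U$ by $\eta$ and $\bar\eta$, where $\eta\in\TT$, changes $(A,B,C)$ to $(\eta^2A,B,\bar\eta^2C)$. This only composes $\va$ with a rotation.

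Let $Z=\id_\DD$, so $V=\la UU^T$. The diagonal entries of the unitary matrix $UU^T$ have the same modulus, and after a rotation they are equal. Then $UU^T$ has the eigenvectors $(1,\pm1)^T$ of $J$, with eigenvalues $\eta_\pm\in\TT$. By \eqref{eq:M},
$$\va=\Big(\frac{b_++b_-}2,\frac{b_++b_-}2,b_+b_-\Big),\qquad b_\pm(\la):=\frac{\eta_\pm\la\pm\be}{1\pm\be\eta_\pm\la}.$$
Here $b_+$ and $b_-$ are different automorphisms of $\DD$. They agree at some $\la_0\in\overline\DD$, namely at a fixed point of $b_-^{-1}\circ b_+$.

We claim that $\la_0\in\TT$. A left inverse of $\va$ gives a symmetric holomorphic function $G:\DD^2\to\DD$ with $G(b_+,b_-)=\id_\DD$. If $\la_0\in\DD$, move $\la_0$ and $b_\pm(\la_0)$ to $0$ by automorphisms of $\DD$. We get a symmetric $G$ with $G(\oo_+\la,\oo_-\la)=\la$, where $\oo_+\neq\oo_-$ are unimodular. Then $(\oo_++\oo_-)\partial_1G(0)=1$, whereas $|\partial_1G(0)|\leq1/2$ by symmetry and (S2). This is a contradiction.

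After rotations we may therefore assume that $b_\pm(1)=1$. In the parameter $\zeta=K(\la)$ both $K(b_+)$ and $K(b_-)$ then have the form $\rho\zeta+i\tau$ with $\rho>0$, $\tau\in\RR$. So does their mean $h$, which is thus an automorphism of $\HH$. By \eqref{eq:theta} the first two components of $\Theta\circ\va$ are equal to $h$. Hence $h^{-1}(z)$ and $h^{-1}(w)$ are two left inverses.

\subsection{Geodesics of the second family with $|Z(\la)|<|\la|$}
We first find a normal form. Multiplying the columns of $U$ by unimodular numbers only rotates $\la$ and $Z$. Combining this with the above operation on rows, we may assume that $U$ is real, with $a=d\geq0$ and $c=-b\geq0$. Then $K(V)=U\diag(K(\la),K(Z(\la)))U^T$. From \eqref{eq:M} we have $I\pm M=(I\pm\be J)(I\pm V)(I+\be JV)^{-1}$, and so
$$K(M)=\frac{(I+\be J)K(V)(I+\be J)}{1-\be^2}=\zeta\,uu^T+m(\zeta)\,vv^T.$$
Here $\zeta=K(\la)$, $m=K\circ Z\circ K^{-1}$, and $u$, $v$ are the columns of the real invertible matrix $(1-\be^2)^{-1/2}(I+\be J)U$. Both entries of $u$ are positive, and
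$$(1-\be^2)v_1v_2=(\be d-c)(d-\be c)=\be-(1+\be^2)cd.$$
The mappings $W\mapsto LWL$, where $L$ is a positive diagonal matrix or $L=J$, induce automorphisms of $\Omega_3$. With their help we make $u=(1,1)^T$ and $|v_1|\leq|v_2|$. Absorbing $v_2^2$ in $m$, we also make $v=(t,1)^T$, where $-1\leq t<1$. The geodesic becomes
\begin{equation}\label{eq:normal}
f(\zeta)=P(\zeta uu^T+m(\zeta)vv^T)=\big(\zeta+t^2m(\zeta),\ \zeta+m(\zeta),\ (\zeta+tm(\zeta))^2\big),
\end{equation}
where $m:\HH\to\HH$ is not an automorphism, $m(1)>0$, and $t$ has the sign of $\be-(1+\be^2)|c||d|$. We have to show that the left inverse is unique if and only if $t=0$.

\smallskip
{\it The case $t>0$.} The function $z-q/w$ maps $\Omega_3$ to $\HH$, because its value at $P(W)$ is $1/(W^{-1})_{11}$. Applying the identity
$$(X+t^3Y)(X+tY)=t(1+t)^2XY+(X-t^2Y)^2$$
to $X=\re z$, $Y=\re w$, we see that $(z+t^3w,z+tw,t(1+t)^2q)\in\Omega_3$ whenever $(z,w,q)\in\Omega_3$. Hence
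$$F_1(z,w,q):=z+t^3w-\frac{t(1+t)^2q}{z+tw}$$
maps $\Omega_3$ to $\HH$. Along $f$ we have $(1+t)^2q=(z+tw)^2$, and so $F_1=(1-t)(z-t^2w)=(1-t)(1-t^2)\zeta$ there.

Next, for $(z,w,q)=P(W)\in\Omega_3$ consider the quadratic equation in $y$
$$(z-y)(w+y/t)=q.$$
It has no root in $i\RR$, since for such $y$ the matrix $W+\diag(-y,y/t)$ lies in $\cS$ and is invertible. The number of roots in $\HH$ is therefore constant on $\Omega_3$, and $q=0$ shows that it equals one. This simple root is a holomorphic function $F_2:\Omega_3\to\HH$. Substituting \eqref{eq:normal} we find that $F_2(f(\zeta))=(1-t)\zeta$.

Thus positive multiples of $F_1$ and $F_2$ are left inverses of $f$. They are different, as $F_1=z+t^3w$ and $F_2=z$ for $q=0$.

\smallskip
For the other two cases we need the matrix version of the example from Section~\ref{section:motivation}.

\begin{lemma}\label{lemma:differential}
Let $u,v$ be a basis of $\RR^2$ and let $\xi\in\RR^2$ satisfy $\xi^Tu=1$, $\xi^Tv=0$. Let $m:\HH\to\HH$ be holomorphic and not an automorphism, with $m(1)>0$. Suppose that $G:\cS\to\HH$ is holomorphic and $G(\zeta uu^T+m(\zeta)vv^T)=\zeta$ on $\HH$. Then at each point $W_\mu:=uu^T+\mu vv^T$, $\mu>0$, we have
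$$G(W_\mu)=1\qquad\text{and}\qquad G'(W_\mu)X=\xi^TX\xi.$$
\end{lemma}

\begin{proof}
Replace $G(W)$ with $G(RWR^T)$, where $R$ has columns $u$ and $\sqrt{m(1)}\,v$. Since $\xi^T$ is the first row of $R^{-1}$, this reduces the lemma to the case when $u,v$ is the standard basis and $m(1)=1$.

Write $G'(I)X=\alpha_1X_{11}+\alpha_2X_{22}+\alpha_3X_{12}$. By (S2) for diagonal $X$ and the chain rule, \eqref{eq:bidisc} holds with $\nu=m'(1)$, and $|\nu|<1$ by (S1). So $\alpha_1=1$ and $\alpha_2=0$. Now (S2) for $X=\left(\begin{smallmatrix}1&\eps\\ \eps&0\end{smallmatrix}\right)$ gives $|1+\alpha_3\eps|^2\leq1+2|\eps|^2$ for all $\eps\in\CC$, whence $\alpha_3=0$. This proves the assertion for $\mu=m(1)$.

By (S1) it follows that $G(\diag(\zeta,1+\tau(\zeta-1)))=\zeta$ for $0<\tau<1$. By the identity principle $G(\diag(\zeta,\zeta'))=\zeta$ on $\HH^2$. So the hypothesis also holds for each constant function $m\equiv\mu>0$, and the case already proved applies.
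\end{proof}

Let $F$ be a left inverse of \eqref{eq:normal}. We apply the lemma to $G:=F\circ P$, with $\xi=(1,-t)^T/(1-t)$.

\smallskip
{\it The case $t=0$.} The lemma says that $G$ and the entry $W_{11}$ have the same value and differential at $W_1=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. Since $P$ is locally biholomorphic there, $F$ and $z$ have the same value and differential at $(1,2,1)$. By Lemma~\ref{lemma:rigidity}, $F\equiv z$.

\smallskip
{\it The case $t<0$.} For $\mu=-1/t$ the matrix $W_\mu$ is diagonal. As $G$ is even in the off-diagonal entry, $G'(W_\mu)J=0$. But $\xi^TJ\xi=-2t/(1-t)^2\neq0$. Hence this case does not occur for a complex geodesic.

The proof of Theorem~\ref{theorem:tetrablock} is complete.\qed

\begin{rem}
The proof gives a common description of the two cases of uniqueness: in both of them the left inverse is $\Phi$, up to automorphisms of $\EE$ and $\DD$. The condition $(1+\be^2)|c||d|=\be$ says that $v$ lies on a coordinate axis, so that one diagonal entry of $\zeta uu^T+m(\zeta)vv^T$ does not involve $m$.
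\end{rem}

\end{document}
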